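\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\hF}{\widehat F}
\newcommand{\curlk}{\nabla_k\times}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Travelling waves in periodic media]{Travelling waves for Maxwell's equations in nonlinear and periodic media}
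\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The profile $u:\R^2\to\C^3$ of a travelling electromagnetic wave in a nonlinear dielectric satisfies
$$\curlk\big(\mu(x)^{-1}\curlk u\big)-V(x)u=f(x,u),\qquad \nabla_k=(\partial_1,\partial_2,ik).$$
We treat periodic tensors $V,\mu$ which are only bounded and measurable. For Kerr-like nonlinearities and every frequency in every spectral gap we find a ground state and infinitely many solutions with different intensity profiles. The nonlinearity need not be odd and may vanish on a part of the periodicity cell. If no monotonicity or Ambrosetti--Rabinowitz type condition is imposed, infinitely many solutions still exist for almost every frequency in the gaps. The energy density of every solution decays exponentially in the integral sense. These results hold for standing waves in three-dimensional crystals as well. In a homogeneous Kerr medium we show that the gap condition is necessary for travelling waves.
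\end{abstract}
\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper is concerned with electric fields
\begin{equation}\label{eq:wave}
E(x,t)=\Real\big(u(x_1,x_2)e^{i(kx_3+\omega t)}\big),\qquad u:\R^2\to\C^3,\ \omega>0,\ k\in\R,
\end{equation}
in a dielectric without charges and currents whose properties do not depend on $x_3$. Suppose that $B=\mu H$ and $D=\eps E+\chi(x,\langle|E|^2\rangle)E$, where $\langle|E|^2\rangle$ is the time average of $|E|^2$. Then Maxwell's equations reduce, without any approximation, to
\begin{equation}\label{eq}
Lu-V(x)u=f(x,u)\quad\text{in }\R^d,\qquad Lu:=\curlk\big(\mu(x)^{-1}\curlk u\big),
\end{equation}
with $d=2$, $\nabla_k=(\partial_1,\partial_2,ik)$, $V=\omega^2\eps$ and $f(x,u)=\omega^2\chi(x,\frac12|u|^2)u$. The Kerr effect corresponds to $f(x,u)=\Gamma(x)|u|^2u$. We also allow $d=3$, with $k=0$ and $\nabla_k=\nabla$. In that case \eqref{eq} describes standing waves localized in all directions.

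In cylindrically symmetric media there are special modes governed by ordinary differential equations, see e.g.\ \cite{McLeod,Stuart}. The general ansatz \eqref{eq:wave} was studied variationally by Mederski and Reichel \cite{MR}, who write $u=U-i\widetilde U$ and take $\mu=1$. They assume that $V$ is scalar, that $0<\inf V\le\sup V<k^2$, and that $V$ is a constant or a decaying positive perturbation of a constant. Under a monotonicity condition on $f$ they obtain a ground state, and for constant $V$ and odd $f$ infinitely many $\Z^2$-distinct solutions. They leave open whether the fields decay at infinity. Later Mederski and Schino \cite{MS} found transverse magnetic modes with diverging energy for radial $V$, again with $\sup V<k^2$.

These results do not apply to photonic crystals, where $V$ is periodic and typically discontinuous, and where one expects localized solutions for every frequency in a spectral gap. For a scalar model this was proved by Pankov \cite{Pankov}. For the Maxwell system with $d=2$, Dohnal and Romani \cite{DR} constructed such solutions close to a gap edge, assuming among other things that the associated coupled mode equations have a nondegenerate symmetric solution. For $d=3$ we mention the results in cylindrically symmetric media \cite{BDPR}, those for vanishing permittivity \cite{Med,MSS}, and Mandel's $L^p$-solutions for constant $\eps,\mu$ and $4<p<6$ \cite{Mandel}. We are not aware of a result covering whole gaps of a general periodic medium in either dimension. Our aim is to prove one.

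We regard $\C^3$ as a real space with $\langle a,b\rangle=\Real(a\cdot\bar b)$ and assume:
\begin{itemize}
\item[(V)] $V,\mu\in L^\infty(\R^d)^{3\times3}$ are Hermitian, uniformly positive definite and $\Z^d$-periodic.
\end{itemize}
Let $\Sigma\subset[0,\infty)$ be the spectrum of $V^{-1}L$ in $L^2(\R^d)^3$. The frequency lies in a gap if $1\notin\Sigma$, that is, if $L-V$ is boundedly invertible. For $k\ne0$ this holds in particular when $|V|_\infty|\mu|_\infty<k^2$. Put $2^*=\infty$ if $d=2$ and $2^*=6$ if $d=3$. Our basic conditions on the nonlinearity are as follows.
\begin{itemize}
\item[(H1)] $f=\partial_uF$, where $F:\R^d\times\C^3\to\R$ is measurable and $\Z^d$-periodic in $x$, convex and of class $\mathcal C^1$ in $u$, and $F(x,0)=0$.
\item[(H2)] $f(x,u)=o(|u|)$ as $u\to0$, uniformly in $x$.
\item[(H3)] There are $p\in(2,2^*)$ and $c_1>0$ such that $|f(x,u)|\le c_1(|u|+|u|^{p-1})$, and $F(x,u')\le c_1(F(x,u)+|u|^2)$ whenever $|u'|\le2|u|$.
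\item[(H4)] There is a ball $\Omega$ such that $F(x,u)/|u|^2\to\infty$ as $|u|\to\infty$ for a.e.\ $x\in\Omega$.
\end{itemize}
Two further conditions will be used in some of the results. Let $\hF:=\frac12\langle f,u\rangle-F$ and $p'=p/(p-1)$.
\begin{itemize}
\item[(H5)] $\hF\ge0$, and for every $\eta>0$ there is $C_\eta$ such that $|f(x,u)|^{p'}\le C_\eta\hF(x,u)$ whenever $|f(x,u)|\ge\eta|u|$.
\item[(H6)] $F(x,u)/|u|^2\to\infty$ as $|u|\to\infty$ uniformly in $x\in\R^d$, and for all $t\ge0$, $u,w\in\C^3$
$$F(x,tu+w)\ge F(x,u)+\Big\langle f(x,u),\frac{t^2-1}2u+tw\Big\rangle .$$
\end{itemize}
Condition (H5) is of the kind used by Ding and Lee \cite{DL}, and the inequality in (H6) goes back to Szulkin and Weth \cite{SW}. For example, $F=\frac1p\Gamma(x)|u|^p$ satisfies (H1)--(H5) if $\Gamma\ge0$ is bounded, periodic and positive on some ball. Thus the crystal may contain linear inclusions such as air holes.

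Let $X:=\{u\in L^2(\R^d)^3:\curlk u\in L^2(\R^d)^3\}$ and $X_F:=\{u\in X:F(\cdot,u)\in L^1(\R^d)\}$. Set
$$b_L(u,\vp):=\int\langle\mu^{-1}\curlk u,\curlk\vp\rangle\,dx,\qquad Q(u,\vp):=b_L(u,\vp)-\int\langle Vu,\vp\rangle\,dx,$$
$$J(u):=\frac12Q(u,u)-\int F(x,u)\,dx .$$
A \emph{solution} of \eqref{eq} is a field $u\in X_F$ with $J'(u)\vp=0$ for all $\vp\in X_F$. If $1\notin\Sigma$, then $X=X^+\oplus X^-$ according to the parts of $\Sigma$ above and below $1$, and we put
$$\cN:=\big\{u\in X_F\setminus X^-:\ J'(u)\vp=0\text{ for all }\vp\in\R u+(X^-\cap X_F)\big\}.$$
We say that $u$ and $u'$ have \emph{different intensity profiles} if $|u'|\ne|u(\cdot+y)|$ for all $y\in\Z^d$. Here is the main result.

\begin{Th}\label{th:main}
Assume (V), (H1)--(H5) and $1\notin\Sigma$.
\begin{itemize}
\item[(a)] Equation \eqref{eq} has a nontrivial solution $u_0$ of least energy among all nontrivial solutions, and $J(u_0)>0$. If (H6) holds as well, then $J(u_0)=\inf_\cN J$.
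\item[(b)] Equation \eqref{eq} has infinitely many solutions with pairwise different intensity profiles.
\end{itemize}
\end{Th}

No oddness is required in (b). Moreover, for isotropic $F$ a single solution already yields the infinitely many $\Z^d$-distinct solutions $e^{i\theta}u$, and (b) counts these only once. (If the medium is invariant under a continuous group of translations, then (b) follows from (a).)

If we let the frequency vary, then (H5) can be dropped.

\begin{Th}\label{th:ae}
Assume (V) and (H1)--(H4). For almost every $\lambda\in(0,\infty)\setminus\Sigma$ the equation $Lu-\lambda V(x)u=\lambda f(x,u)$ has infinitely many solutions with pairwise different intensity profiles.
\end{Th}

Next we replace $V$ by $V+V_1$, where the defect $V_1$ satisfies
\begin{itemize}
\item[(V1)] $V_1\in L^\infty(\R^d)^{3\times3}$ is Hermitian and positive semidefinite, $\{|V_1|>\delta\}$ has finite measure for each $\delta>0$, and there is $\kappa\in(0,1)$ with $\int\langle V_1v,v\rangle\,dx\le\kappa^2Q(v,v)$ for $v\in X^+$.
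\end{itemize}
Let $J_1(u):=J(u)-\frac12\int\langle V_1u,u\rangle\,dx$, and define $\cN_1$ like $\cN$ with $J_1$ in place of $J$.

\begin{Th}\label{th:defect}
Assume (V), (V1), (H1)--(H6) and $1\notin\Sigma$. Then $Lu-(V+V_1)u=f(x,u)$ has a solution $u\in\cN_1$ with $J_1(u)=\inf_{\cN_1}J_1>0$.
\end{Th}

Theorems \ref{th:main} and \ref{th:defect} contain both main theorems of \cite{MR}, see Remark \ref{rem:MR}. They also remove the strict inequality $V_1>0$ and the global bound $F\ge c|u|^p$, which are needed there for nonconstant $V$. The next result addresses the localization question of \cite{MR}.

\begin{Th}\label{th:decay}
Assume (V), (H1)--(H3) and $1\notin\Sigma$. Let $u$ be a solution of $Lu-(V+V_1)u=f(x,u)$, where $V_1=0$ or (V1) holds.
\begin{itemize}
\item[(a)] There is $\alpha>0$ such that $\int e^{\alpha|x|}\big(|u|^2+|\curlk u|^2+\langle f(x,u),u\rangle\big)\,dx<\infty$.
\item[(b)] Let $d=2$, $k\neq0$, $\mu=1$ and $f=\Gamma(x)|u|^{p-2}u$ with $p>2$. If $V+V_1$ and $\Gamma>0$ are Lipschitz, then $E,D,B,H$ are H\"older continuous and bounded by $Ce^{-\alpha|(x_1,x_2)|}$ for some $C,\alpha>0$.
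\end{itemize}
\end{Th}

Finally, the gap condition is sharp for the homogeneous Kerr medium.

\begin{Th}\label{th:sharp}
Let $d=2$, $k\ne0$, $\mu=1$, $V=V_0$ and $f=\Gamma|u|^{p-2}u$ with constants $V_0,\Gamma>0$ and $2<p\le4$. Then \eqref{eq} has a nontrivial solution if and only if $V_0<k^2$.
\end{Th}

We do not know whether the exceptional set in Theorem \ref{th:ae} can be nonempty, nor whether the nonexistence in Theorem \ref{th:sharp} persists for $p>4$.

Let us describe the method. As in \cite{BM,MR,MSS} we maximize $J$ in the directions of $X^-$. The new obstacle is that for measurable $V$ neither an embedding $X^+\subset L^p$ nor $L^p$-bounds for the spectral projections are available. We use instead that elements of $X^+$ are moved into $H^1$ by uniformly small curl-free corrections (Section \ref{sec:var}). The reduced functional is then a square of a norm minus a convex functional with a Brezis--Lieb property (Section \ref{sec:appl}). In Section \ref{sec:abstract} we show that this structure suffices to glue two bumps. The gluing scheme is that of S\'er\'e \cite{Sere} and Coti Zelati and Rabinowitz \cite{CZR}; see Ackermann \cite{Ack} for strongly indefinite Schr\"odinger equations. Our version needs neither bounded Palais--Smale sequences nor finitely many critical values, so it can be combined with the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{Jeanjean}. The theorems are proved in Sections \ref{sec:proofs} and \ref{sec:loc}.

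\section{Variational setting}\label{sec:var}

We write $|\cdot|_q$ for the $L^q$-norm and $F(u)$ for $F(x,u)$, and we omit $dx$. Let $\tau_yu:=u(\cdot-y)$ for $y\in\Z^d$. In this section we assume (V), (H1)--(H3) and $1\notin\Sigma$.

The closed form $b_L$ defines the nonnegative self-adjoint operator $A=V^{-1}L$ in $L^2(\R^d)^3$ with the weight $V$. Let $u^+$ and $u^-$ be the spectral projections of $u\in X$ corresponding to $(1,\infty)$ and $[0,1)$. Since $1\notin\Sigma$,
$$\|u\|^2:=Q(u^+,u^+)-Q(u^-,u^-)$$
defines a Hilbert norm equivalent to the graph norm of $X$. We denote its inner product by $(\cdot,\cdot)$. The spaces $X^\pm$ are orthogonal and invariant under $\tau_y$. The operator $A$ is bounded on $X^-$, hence
\begin{equation}\label{eq:Xminus}
\|w\|\le C|w|_2,\qquad |b_L(w,\vp)|\le C|w|_2|\vp|_2\qquad\text{for }w\in X^-,\ \vp\in X.
\end{equation}
The kernel $\cW:=\{w\in X:\curlk w=0\}$ lies in $X^-$ and contains $\nabla_k\phi$ for all $\phi\in H^1(\R^d)$. Therefore $\nabla_k\cdot(Vv)=0$ for $v\in X^+$.

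Let $\Pi$ be the Fourier multiplier which projects onto the orthogonal complement of $\zeta$ in $\C^3$, where $\zeta=(\xi_1,\xi_2,k)$ if $d=2$ and $\zeta=\xi$ if $d=3$. Then $u-\Pi u\in\cW$, and $\Pi:X\to H^1(\R^d)^3$ is bounded because $|\zeta\times\hat u|=|\zeta||\widehat{\Pi u}|$. If $k\neq0$ and $u\in X$ is $V$-orthogonal to $\cW$, then
$$\int\langle Vu,u\rangle\le\int\langle V\Pi u,\Pi u\rangle\le k^{-2}|V|_\infty|\mu|_\infty\,b_L(u,u).$$
So $|V|_\infty|\mu|_\infty<k^2$ implies $1\notin\Sigma$ and $X^-=\cW$.

\begin{Lem}\label{lem:T}
The embedding $X^+\subset L^2_{loc}(\R^d)^3$ is compact. For every $\eta>0$ there is a bounded linear map $T_\eta:X^+\to H^1(\R^d)^3$, commuting with all $\tau_y$, such that
$$T_\eta v-v\in\cW,\qquad\|T_\eta v-v\|\le\eta\|v\|\qquad\text{for }v\in X^+.$$
\end{Lem}
\begin{proof}
We use the div-curl lemma \cite{Murat}: if $a_n,b_n\weakto0$ in $L^2$ on an open subset of $\R^3$, and $\nabla\cdot a_n$, $\nabla\times b_n$ are bounded in $L^2$, then $a_n\cdot b_n\to0$ as distributions. Let $C_0=(0,1)^d$ and $C_1=(-1,2)^d$. Suppose that $v_n\weakto0$ in $L^2(C_1)$, $\curlk v_n$ is bounded in $L^2(C_1)$ and $\nabla_k\cdot(Vv_n)=0$. Applying the lemma to $e^{ikx_3}Vv_n$ and $e^{ikx_3}v_n$ we get $\langle Vv_n,v_n\rangle\to0$ as distributions, so $v_n\to0$ in $L^2_{loc}(C_1)$. This gives the compactness. By the Kolmogorov--Riesz criterion it also gives a function $\vartheta$ with $\vartheta(h)\to0$ as $h\to0$ such that
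$$\int_{C_0}|v(\cdot+h)-v|^2\le\vartheta(h)\int_{C_1}\big(|v|^2+|\curlk v|^2\big)\qquad\text{for }v\in X^+,\ |h|\le\tfrac12.$$
Apply this to $\tau_yv$ and sum over $y\in\Z^d$. For a standard mollifier $\rho_\eps$ we obtain $|\rho_\eps*v-v|_2\le o(1)\|v\|$ as $\eps\to0$, uniformly in $v\in X^+$. Put $T_\eta v:=\Pi v+\rho_\eps*(v-\Pi v)$. Then $T_\eta v-v=(1-\Pi)(\rho_\eps*v-v)\in\cW$, and by \eqref{eq:Xminus} it suffices to take $\eps$ small.
\end{proof}

Let $G(u):=F(u)+|u|^2$ and $W(u):=\frac12\langle Vu,u\rangle+F(u)$. Conditions (H1)--(H3) give $0\le F(u)\le\eps|u|^2+C_\eps|u|^p$ for every $\eps>0$. By convexity,
\begin{equation}\label{eq:young}
\langle f(u),\vp\rangle\le\langle f(u),u\rangle-F(u)+F(\vp),\qquad \langle f(u),\vp\rangle\le F(u+\vp).
\end{equation}
The second inequality with $|\vp|=|u|$ and (H3) show that $|f(u)||u|\le c_1G(u)$. For $|u|\ge1$ we have $|f|^{p'}\le C|f||u|$, so
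\begin{equation}\label{eq:fG}
|f(u)|\le C|u|\ \text{ if }|u|\le2,\qquad|f(u)|^{p'}\le CG(u)\ \text{ if }|u|\ge1.
\end{equation}
Furthermore, for every $\eps\in(0,\frac12)$,
\begin{equation}\label{eq:BL}
|F(a+b)-F(a)|+|W(a+b)-W(a)|\le C\eps\,G(a)+C_\eps G(b).
\end{equation}
If $|b|\le\eps|a|$, this follows from the mean value theorem and $|f||u|\le c_1G$. Otherwise it follows by iterating the second part of (H3). In particular $X_F$ is a vector space containing $H^1(\R^d)^3$. By \eqref{eq:young} and monotone convergence of difference quotients, $J$ is differentiable along every line in $X_F$. As in the proof of the Brezis--Lieb lemma \cite{BL}, \eqref{eq:BL} and dominated convergence yield
\begin{equation}\label{eq:BL2}
\int F(u+z_n)=\int F(u)+\int F(z_n)+o(1)
\end{equation}
whenever $u\in X_F$, $z_n\to0$ a.e.\ and $\int G(z_n)$ is bounded.

\begin{Lem}\label{lem:H5}
Condition (H5) holds in each of the following cases:
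\begin{itemize}
\item[(a)] $\langle f(x,u),u\rangle\ge\gamma F(x,u)$ for some $\gamma>2$;
\item[(b)] (H6) holds and $F(x,u)\ge c|u|^p$ for $|u|\ge R$, with some $c,R>0$.
\end{itemize}
\end{Lem}
\begin{proof}
We claim that $\hF\ge0$ and $\langle f,u\rangle\le\eps+C_\eps\hF$ for every $\eps>0$. This is clear in case (a). In case (b), (H6) with $w=0$ gives $\hF\ge0$ for $t=0$, and for $0<t<1$ it gives
$$F(u)\le t^{-2}F(tu)+t^{-2}\hF(u)\le\eps|u|^2+C_\eps t^{p-2}|u|^p+t^{-2}\hF(u).$$
Since $|u|^2+|u|^p\le C(1+F(u))$, taking first $\eps$ and then $t$ small proves the claim.

Now let $u\ne0$ and $|f(u)|\ge\eta|u|$. By (H2), $|f(u)|\ge\delta$ for some $\delta=\delta(\eta)>0$. Use \eqref{eq:young} with $\vp=s|f|^{p'-2}f$ and $0<s<1$. As $2(p'-1)\le p'$, we get $s|f|^{p'}\le\langle f,u\rangle+C_\delta s^2|f|^{p'}$. For small $s$ this gives $|f|^{p'}\le C_\delta'(\eps+C_\eps\hF)$. It remains to choose $C'_\delta\eps\le\frac12\delta^{p'}$.
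\end{proof}

\begin{Rem}\label{rem:MR}\rm
We read conditions (F2) and (F4) of \cite{MR} in the form in which they are used there: $f=o(|u|)$ at zero and $F\ge c|u|^p$ for large $|u|$, both uniformly in $x$. Then (F1)--(F4) of \cite{MR} imply (H2)--(H4). Moreover $X_F=X\cap L^p(\R^2)^3$ is the space used in \cite{MR}, and $\mathcal C_0^\infty(\R^2)^3$ is dense in it. Condition (F5) of \cite{MR} implies the inequality in (H6), hence convexity \cite[proof of Lemma 6.1]{MR}. So Lemma \ref{lem:H5} gives (H5) under the hypotheses of either main theorem of \cite{MR}. For $\mu=1$ and $V=V_0\in(0,k^2)$ we have $X^-=\cW$ and $Q(v,v)\ge(k^2-V_0)|v|_2^2$ on $X^+$. Thus $\cN$ is the constraint of \cite{MR}, and (V1) holds for every scalar $V_1\in L^{p/(p-2)}(\R^2)$ with $V_1\ge0$ and $V_0+|V_1|_\infty<k^2$. The decomposition of solutions stated in \cite{MR} is $u=\Pi u+(u-\Pi u)$.
\end{Rem}

\section{An abstract multiplicity theorem}\label{sec:abstract}

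Let $\cH$ be a real Hilbert space on which $\Z^d$ acts by linear isometries $\tau_y$, and let
$$\Phi(v)=\tfrac12\|v\|^2-N(v).$$
We assume the following.
\begin{itemize}
\item[(I0)] There is a norm $|\cdot|_w$ on $\cH$ with $\sum_y|\tau_yv|_w^2\le\|v\|^2$, such that a bounded sequence converges weakly if and only if it converges in $|\cdot|_w$.
\item[(I1)] $N\in\mathcal C^1(\cH,[0,\infty))$ is convex, $\Z^d$-invariant and bounded on bounded sets, and $N(v)=o(\|v\|^2)$ as $v\to0$.
\item[(I2)] If $z_n\weakto0$, then $N(v+z_n)=N(v)+N(z_n)+o(1)$ for every $v\in\cH$.
\item[(I3)] $N(z_n)\to0$ if $(z_n)$ is \emph{vanishing}, i.e.\ $\tau_{y_n}z_n\weakto0$ for every $(y_n)\subset\Z^d$.
\item[(I4)] $\Phi$ takes a negative value.
\end{itemize}
By (I0), $\tau_yv\weakto0$ as $|y|\to\infty$. By (I1), $N$ is Lipschitz on bounded sets. The splitting in (I2) holds for $\Phi$ too. Since $N(z)\le N'(z)z\le N(2z)$ and $N(z)\le\frac12N(2z)$, there is $r_0>0$ with
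\begin{equation}\label{eq:r0}
\Phi(z)\ge\tfrac14\|z\|^2,\qquad\Phi'(z)z\ge\tfrac12\|z\|^2\qquad\text{for }\|z\|\le r_0.
\end{equation}
Let $\cK$ be the set of critical points of $\Phi$ and $\cK^*:=\cK\setminus\{0\}$. Put
$$\cP:=\{\gamma\in\mathcal C([0,1],\cH):\gamma(0)=0,\ \Phi(\gamma(1))<0\},\qquad c:=\inf_{\gamma\in\cP}\max\Phi\circ\gamma\ge r_0^2/4 .$$
In place of a compactness condition we require:
\begin{itemize}
\item[(B)] There is $M$ such that for arbitrarily small $\delta>0$ one finds $\gamma\in\cP$ with $\max\Phi\circ\gamma\le c+\delta$ and with $\|\gamma(t)\|\le M$ whenever $\Phi(\gamma(t))\ge c-4\delta$.
\end{itemize}

\begin{Th}\label{th:abstract}
Assume (I0)--(I4) and (B). Then $\cK^*\neq\emptyset$, and $\cK^*$ is not of the form $\bigcup_{y\in\Z^d}\tau_yK$ with $K$ compact and the sets $\tau_yK$ pairwise disjoint.
\end{Th}

We begin with a profile decomposition.

\begin{Lem}\label{lem:profile}
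Assume (I0)--(I3). Then $\Phi'$ is sequentially weak-to-weak$^*$ continuous. If $(v_n)$ is bounded and $\Phi'(v_n)\to0$, then along a subsequence there are $j\ge0$, $b_1,\dots,b_j\in\cK^*$ and $y_n^i\in\Z^d$ such that $|y_n^i-y_n^{i'}|\to\infty$ for $i\ne i'$ and
$$\Big\|v_n-\sum_{i=1}^j\tau_{y_n^i}b_i\Big\|\to0,\qquad\Phi(v_n)\to\sum_{i=1}^j\Phi(b_i).$$
\end{Lem}
\begin{proof}
Let $v_n\weakto v$, $h\in\cH$ and $t>0$. Convexity and (I2) give
$$tN'(v_n)h\le N(v_n+th)-N(v_n)=N(v+th)-N(v)+o(1).$$
Letting $n\to\infty$ and then $t\to0$, for both $h$ and $-h$, we obtain $N'(v_n)h\to N'(v)h$.

Now let $\Phi'(v_n)\to0$. Suppose that $b_i\in\cK^*$ and mutually diverging $y_n^i$ with $\tau_{-y_n^i}v_n\weakto b_i$ have been found for $i\le j$. Put $z_n:=v_n-\sum_{i\le j}\tau_{y_n^i}b_i$, so that $\|v_n\|^2=\sum\|b_i\|^2+\|z_n\|^2+o(1)$. If $(z_n)$ is not vanishing, then $\tau_{-y_n}z_n\weakto b\ne0$ along a subsequence, for some $y_n$. Necessarily $|y_n-y_n^i|\to\infty$, so $\tau_{-y_n}v_n\weakto b$ and $b\in\cK^*$. As $\|b\|>r_0$ by \eqref{eq:r0}, the procedure stops, and then $(z_n)$ is vanishing. Applying (I2) $j$ times, and then (I3), we find
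$$\|z_n\|^2=N'(v_n)z_n+o(1)\le N(v_n+z_n)-N(v_n)+o(1)=N(2z_n)-N(z_n)+o(1)\to0 .$$
The limit of $\Phi(v_n)$ is obtained from (I2).
\end{proof}

Fix a locally Lipschitz field $\xi$ on $\cH\setminus\cK$ with $\|\xi\|\le1$ and $\Phi'(v)\xi(v)\ge\frac12\|\Phi'(v)\|$. If $\theta:\cH\to[0,1]$ is locally Lipschitz and its support misses $\cK$, then $\dot v=-\theta(v)\xi(v)$ defines a global flow of speed at most $1$. We call it the \emph{$\theta$-flow}. It maps $\cP$ into $\cP$ for positive times and satisfies
\begin{equation}\label{eq:flow}
-\frac d{dt}\Phi(v)\ge\tfrac12\theta(v)\|\Phi'(v)\|\ge\tfrac12\|\Phi'(v)\|\,\|\dot v\|.
\end{equation}

\begin{Lem}\label{lem:B}
Assume (I0)--(I4). If $\|\Phi'(v)\|\ge1$ whenever $\Phi(v)\le c+2$ and $\|v\|\ge M_0$, then (B) holds.
\end{Lem}
\begin{proof}
Take $\theta$ supported in $\{\|v\|\ge M_0,\ \Phi\le c+2\}$ with $\theta=1$ on $\{\|v\|\ge M_0+1,\ \Phi\le c+1\}$. Let $12\delta\le1$, and apply the $\theta$-flow for the time $12\delta$ to a path in $\cP$ on which $\Phi\le c+\delta$. A point which ends with norm at least $M_0+2$ has had norm at least $M_0+1$ throughout. So it ends at a level at most $c-5\delta$.
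\end{proof}

\begin{proof}[Proof of Theorem \ref{th:abstract}]
Suppose that $\cK^*=\emptyset$. By Lemma \ref{lem:profile}, $\|\Phi'\|\ge\nu>0$ on the set $\{\|v\|\le M+1,\ \Phi\ge c/2\}$. Take $\theta=1$ on $\{\Phi\ge c/2\}$ and $\theta=0$ near $0$. For small $\delta$ the $\theta$-flow pushes the path from (B) into $\{\Phi<c\}$ in time $1$. This is absurd.

Suppose now that $\cK^*=\bigcup_y\tau_yK$ as in the statement.

\emph{Step 1. Lower bounds for $\Phi'$.}
The set $\cK\setminus K=\{0\}\cup\bigcup_{y\ne0}\tau_yK$ is $|\cdot|_w$-compact, so it has a positive $|\cdot|_w$-distance $\sigma$ from $K$. In particular $\|b\|\ge\sigma$ on $\cK^*$, and different translates of $K$ are at least $\sigma$ apart in norm. Let $\phi(v)$ be the $|\cdot|_w$-distance from $v$ to $K$. It is $1$-Lipschitz and takes no value in $(0,\sigma)$ on $\cK$. Put
$$Y(v):=\{y:\phi(\tau_{-y}v)\le\sigma/4\},\qquad Y^*(v):=\{y:\phi(\tau_{-y}v)<\sigma/2\}.$$
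If $y\in Y^*(v)$, then $|\tau_{-y}v|_w\ge\sigma/2$, so $\#Y^*(v)\le4\|v\|^2/\sigma^2$. In Lemma \ref{lem:profile} we may arrange that $b_i\in K$, and then $y_n^i\in Y(v_n)$ for large $n$. Define
$$\rho:=\frac{\min\{r_0,\sigma,1\}}{13},\quad l:=\frac{4M^2}{\sigma^2},\quad R:=M+2+\sqrt l\max_{b\in K}\|b\|,\quad Z_y:=K+\tau_yK.$$
We claim that there are $\nu,y_0>0$ such that $\|\Phi'(v)\|\ge\nu$ in each of these cases:
\begin{itemize}
\item[(i)] $\|v\|\le R$ and $\sigma/4\le\phi(\tau_{-y}v)\le\sigma/2$ for some $y$;
\item[(ii)] $R-1\le\|v\|\le R$ and $\#Y(v)\le l$;
\item[(iii)] $\rho/2\le\dist(v,\cK^*)\le\rho$;
\item[(iv)] $2\rho\le\dist(v,Z_y)\le4\rho$ for some $|y|\ge y_0$.
\end{itemize}
Otherwise there is a bounded sequence with $\Phi'(v_n)\to0$ in one of these sets, with $|y_n|\to\infty$ in case (iv). In case (i), a weak limit of translates is a critical point with $\sigma/4\le\phi\le\sigma/2$, which is impossible. In case (ii) we have $j\le l$ in Lemma \ref{lem:profile}, so $\limsup\|v_n\|\le R-2$. In case (iv), a profile whose position diverges from both $0$ and $y_n$ would have norm at most $4\rho<\sigma$, so there is none. The weak limits of $v_n$ and $\tau_{-y_n}v_n$ are critical points with $\phi\le4\rho$, so they lie in $K$. Hence $\dist(v_n,Z_{y_n})\to0$, a contradiction. Case (iii) is the same with one profile.

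Enlarging $y_0$, we also have for $|y|\ge y_0$
\begin{equation}\label{eq:nocrit}
\dist(\cK,Z_y)\ge5\rho,\qquad\inf\{\|\Phi'(v)\|:\dist(v,Z_y)\le4\rho\}>0.
\end{equation}
Indeed, for large $|y|$ a critical point $v$ within $5\rho$ of $Z_y$ has $\phi(v)<\sigma$ and $\phi(\tau_{-y}v)<\sigma$, so it would lie in $K\cap\tau_yK=\emptyset$. If the infimum were zero, then Lemma \ref{lem:profile} would produce such a point, since again no profile can escape to infinity.

Now fix $\delta$ and $\gamma$ from (B) with $6\delta<\nu\rho/4$ and $5\delta<c/2$. By \eqref{eq:flow}, a flow line along which $\Phi$ drops by at most $6\delta$ contains no arc of length $\rho/2$ inside one of the sets (i)--(iv). Let $\theta_0$ be a Lipschitz cut-off with $\theta_0(v)=0$ if $\dist(v,\cK)\le\rho/4$ and $\theta_0(v)=1$ if $\dist(v,\cK)\ge\rho/2$.

\emph{Step 2. A mountain pass near $K$.}
Let $\cO$ be the component of $\{\Phi<c\}$ containing $0$. It is open, path connected and $\Z^d$-invariant. By the definition of $c$ it contains no point with $\Phi<0$. We construct a path $g:[0,1]\to\cH$ such that
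\begin{equation}\label{eq:g}
\dist(g,K)\le\rho,\quad\Phi\circ g\le c+\delta,\quad\Phi(g(0))=\Phi(g(1))=c-4\delta,\quad g(0)\in\cO,\quad g(1)\notin\cO.
\end{equation}
Use the $\theta$-flow with $\theta=\theta_0\cdot\theta_1(\Phi)$, where $\theta_1=0$ below $c-5\delta$ and $\theta_1=1$ above $c-4\delta$. Along a flow line $v(s)$ starting on $\gamma$, $\Phi$ drops by at most $6\delta$. We claim that $v(s)$ enters the open set
$$\mathcal G:=\{\Phi<c-4\delta\}\cup\{\dist(\cdot,\cK^*)<\rho/2\}.$$
Suppose not. Then $\|v(0)\|\le M$. By (i), $Y(v(s))\subset Y^*(v(0))$ as long as $\|v\|\le R$, and $\#Y^*(v(0))\le l$. By (ii), the norm therefore never reaches $R$. Since $\Phi\le\rho^2/2<c/2$ on the ball of radius $\rho$, we have $\dist(v(s),\cK)\ge\rho/2$ and $\theta(v(s))=1$ for all $s$. By \eqref{eq:flow}, $\Phi'(v(s_n))\to0$ for some $s_n$. The positions of the profiles of $v(s_n)$ lie in the finite set $Y^*(v(0))$. Hence a subsequence converges to a critical point, a contradiction.

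By compactness there is a time $T$ by which every flow line starting on $\gamma$ has entered $\mathcal G$. Let $\tilde\gamma\in\cP$ be the image of $\gamma$ at time $T$. By (iii), $\dist(\tilde\gamma(t),\cK^*)\le\rho$ whenever $\Phi(\tilde\gamma(t))\ge c-4\delta$. Let $t_1<1$ be the last parameter at which $\tilde\gamma$ lies in the closed set $\cO\cap\{\Phi\le c-4\delta\}$. Let $t_2>t_1$ be the next parameter with $\Phi(\tilde\gamma(t_2))\le c-4\delta$. It exists because $\cO$ is open and $\Phi(\tilde\gamma(1))<0$, and we have $\tilde\gamma(t_2)\notin\cO$. On $[t_1,t_2]$ the path stays within $\rho$ of $\cK^*$, hence of a single translate of $K$. Translating and reparametrizing, we get \eqref{eq:g}.

\emph{Step 3. A weakly continuous separating function.}
The set $U:=\{v:\dist(v,K)\le4\rho\}$ is weakly compact. Let
$$A_0:=\{v\in U\cap\cO:\Phi(v)\le c-\delta/2\},\qquad A_1:=\{v\in U\setminus\cO:\Phi(v)\le c-\delta/2\}.$$
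These sets are weakly compact too. To see this, let $a_n\in A_i$, $a_n\weakto a$ and $z_n:=a_n-a$. As $K$ is compact, $\limsup\|z_n\|\le8\rho<r_0$. By (I2) and \eqref{eq:r0}, uniformly in $t\in[0,1]$,
$$\Phi(a+tz_n)=\Phi(a)+\Phi(tz_n)+o(1)\le\Phi(a)+\Phi(z_n)+o(1)=\Phi(a_n)+o(1).$$
Thus $\Phi(a)\le c-\delta/2$, and for large $n$ the segment from $a$ to $a_n$ lies in $\{\Phi<c\}$. So $a\in A_i$. Let $\psi(v)$ be the $|\cdot|_w$-distance from $v$ to $A_0$ minus that to $A_1$. Then $\psi$ is weakly continuous on bounded sets, $\psi(g(0))<0<\psi(g(1))$, and
\begin{equation}\label{eq:psi}
v\in U,\ \psi(v)=0\quad\Longrightarrow\quad\Phi(v)>c-\delta/2.
\end{equation}

\emph{Step 4. Gluing.}
Let $g_y(s,t):=g(s)+\tau_yg(t)$. As $|y|\to\infty$, uniformly on $[0,1]^2$,
$$\Phi(g_y(s,t))\to\Phi(g(s))+\Phi(g(t)),\quad\psi(g_y(s,t))\to\psi(g(s)),\quad\psi(\tau_{-y}g_y(s,t))\to\psi(g(t)).$$
So for large $|y|$ we have $\Phi\circ g_y\le2c+3\delta$ on the square and $\Phi\circ g_y\le2c-\frac52\delta$ on its boundary. Also $\dist(g_y,Z_y)\le2\rho$. Apply the $\theta$-flow with $\theta=\theta_0\cdot\theta_2(\Phi)$, where $\theta_2=0$ below $2c-\frac52\delta$ and $\theta_2=1$ above $2c-2\delta$. The boundary does not move. By (iv) the flow lines stay within $4\rho$ of $Z_y$. By \eqref{eq:nocrit}, after a finite time the whole surface lies in $\{\Phi\le2c-2\delta\}$. The Poincar\'e--Miranda theorem gives a point $v_y$ on the deformed surface with $\psi(v_y)=\psi(\tau_{-y}v_y)=0$.

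Along a sequence $|y|\to\infty$ we have $v_y\weakto a$ and $\tau_{-y}v_y\weakto b$, with $a,b\in U$ and $\psi(a)=\psi(b)=0$. The remainder $z_y:=v_y-a-\tau_yb$ satisfies $\limsup\|z_y\|\le12\rho<r_0$. By (I2), \eqref{eq:r0} and \eqref{eq:psi},
$$2c-2\delta\ge\Phi(v_y)=\Phi(a)+\Phi(b)+\Phi(z_y)+o(1)\ge2c-\delta+o(1).$$
This contradiction completes the proof.
\end{proof}

\section{Application of the abstract theorem}\label{sec:appl}

Assume (V), (H1)--(H4) and $1\notin\Sigma$. We take $\cH:=X^+$ and $|v|_w^2:=c_2\int e^{-|x|}|v|^2$ with $c_2>0$ small. Then (I0) holds by Lemma \ref{lem:T}. Let
$$\cE(u):=\tfrac12\|u^-\|^2+\int F(u)\in[0,\infty],\qquad\text{so that }J(u)=\tfrac12\|u^+\|^2-\cE(u).$$
The functional $\cE$ is convex and lower semicontinuous on $X$. For $v\in X^+$ it is strictly convex and coercive on $v+X^-$, and finite at $T_\eta v$. So it has a unique minimizer $m(v)$ on $v+X^-$. Put
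$$N(v):=\cE(m(v)),\qquad\Phi(v):=\tfrac12\|v\|^2-N(v)=J(m(v))=\max_{u^+=v}J(u).$$
The functional $N$ is convex and $\Z^d$-invariant, and $m$ commutes with $\tau_y$. For $0<\eta\le1$ we have $|T_\eta v|_2\le C\|v\|$, whence
\begin{equation}\label{eq:Nbound}
0\le N(v)\le\cE(T_\eta v)\le\eta\|v\|^2+C_\eta|T_\eta v|_p^p .
\end{equation}
Thus $N$ is bounded on bounded sets, hence continuous, and $N(v)=o(\|v\|^2)$ at zero. If $(z_n)$ is vanishing, then $\tau_{y_n}T_\eta z_n\to0$ in $L^2_{loc}$ for all $(y_n)$. Lions' lemma \cite[Lemma 1.21]{Willem} then gives $T_\eta z_n\to0$ in $L^p$. So \eqref{eq:Nbound} implies (I3).

The next two lemmas use neither (H2) nor the periodicity of $F$, apart from $F\ge0$.

\begin{Lem}\label{lem:C1}
$N$ is of class $\mathcal C^1$, and
\begin{equation}\label{eq:deriv}
\Phi'(v)\vp^+=J'(m(v))\vp\qquad\text{for }v\in X^+,\ \vp\in X_F.
\end{equation}
The map $m$ is a bijection between the critical points of $\Phi$ and the solutions of \eqref{eq}.
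\end{Lem}
\begin{proof}
The convex function $t\mapsto N(v+t\vp^+)$ lies below the differentiable function $t\mapsto\cE(m(v)+t\vp)$ and agrees with it at $t=0$. So both have the same derivative there. This proves \eqref{eq:deriv} for directional derivatives, and $N'(v)h=\cE'(m(v))T_1h$ for $h\in X^+$.

Let $v_n\to v$, $u_n=m(v_n)$ and $u=m(v)$. Comparing with the midpoint, we get
$$\tfrac14\|u_n^--u^-\|^2\le N(v_n)+N(v)-2N\big(\tfrac12(v_n+v)\big)\to0.$$
Hence $u_n\to u$ in $X$ and $\int F(u_n)\to\int F(u)$. Along a subsequence, $u_n\to u$ a.e.\ and $G(u_n)\to G(u)$ in $L^1$. Split $f$ by a continuous cut-off in $|u|$ between $1$ and $2$. Then \eqref{eq:fG} and Vitali's theorem give $f(u_n)\to f(u)$ in $L^2+L^{p'}$. As $T_1$ is bounded into $L^2\cap L^p$, we conclude that $N'(v_n)\to N'(v)$. Finally, if $u$ is a solution, then $\cE'(u)=0$ on $X^-\cap X_F$, so $u=m(u^+)$ by convexity.
\end{proof}

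\begin{Lem}\label{lem:split}
Condition (I2) holds. If $v_n\weakto v$ in $X^+$, then $m(v_n)\to m(v)$ weakly in $X$ and strongly in $L^2_{loc}$.
\end{Lem}
\begin{proof}
It suffices to argue along subsequences. Let $v_n\weakto v$ and $u_n=m(v_n)$. Both $\|u_n\|$ and $\int F(u_n)$ are bounded, so we may assume that $u_n\weakto u\in X_F$, with $u^+=v$. We first show that $u_n\to u$ in $L^2_{loc}$.

Let $a_n:=\Pi(u_n-u)$, so that $a_n\weakto0$ in $H^1$, and fix a ball $\mathcal B$. On $\mathcal B$ we have $u_n-u-a_n=\nabla_k\phi_n$ with $\phi_n\weakto0$ in $H^1(\mathcal B)$. If $k\ne0$, then $ik\phi_n$ is the third component of the left side. If $k=0$, we take the potential with mean zero. For $\chi\in\mathcal C_0^\infty(\mathcal B)$ with $0\le\chi\le\frac12$,
$$u_n-\nabla_k(\chi\phi_n)=(1-\chi)u_n+\chi u+r_n,\qquad r_n:=\chi a_n-\phi_n\nabla\chi\to0\ \text{ in }L^2\cap L^p.$$
Since $\nabla_k(\chi\phi_n)\in\cW$ and $u_n$ maximizes $J$ on $u_n+X^-$, we have $\int W(u_n)\le\int W(u_n-\nabla_k(\chi\phi_n))$. By \eqref{eq:BL} the term $r_n$ changes the last integral only by $o(1)$. The uniform convexity of $W$ then yields, with some $c'>0$,
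$$c'\int\chi|u_n-u|^2\le\int\chi\big(W(u)-W(u_n)\big)+o(1).$$
The right side has nonpositive upper limit by weak lower semicontinuity. So $u_n\to u$ in $L^2_{loc}$, and we may assume convergence a.e.

Put $z_n:=v_n-v$. By \eqref{eq:BL2},
$$N(v_n)=\cE(u)+\cE(u_n-u)+o(1)\ge\cE(u)+N(z_n)+o(1).$$
By the first part, $\zeta_n:=m(z_n)$ converges weakly and a.e.\ to some $\zeta\in X^-\cap X_F$. Using \eqref{eq:BL2} twice, we get
$$N(v_n)\le\cE(m(v)+\zeta_n-\zeta)=N(v)+N(z_n)-\cE(\zeta)+o(1)\le N(v)+N(z_n)+o(1).$$
Since $\cE(u)\ge N(v)$, these two estimates give $u=m(v)$ and (I2).
\end{proof}

\begin{Lem}\label{lem:neg}
Condition (I4) holds. If (H6) holds, then $N(tv)/t^2\to\infty$ as $t\to\infty$ for every $v\in X^+\setminus\{0\}$.
\end{Lem}
\begin{proof}
Suppose that $N(t_nv)\le C_0t_n^2$ with $t_n\to\infty$, and write $m(t_nv)=t_n(v+w_n)$. Then $\|w_n\|^2\le2C_0$ and $t_n^{-2}\int F(t_n(v+w_n))\le C_0$. By (H4) and Egorov's theorem, $v+w_n\to0$ in measure on $\Omega$. Hence a weak limit $w\in X^-$ of $(w_n)$ satisfies $v+w=0$ on $\Omega$ and $\|w\|^2\le2C_0$. Under (H6) this holds on every ball, which forces $v=0$.

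Now suppose that $\Phi\ge0$ on $X^+$. Take $\vp\in\mathcal C_0^\infty(\Omega)^3$ with $b_L(\vp,\vp)=1$ and $|\vp|_2\le1$. With $v=\vp^+$ and $2C_0=\|v\|^2$ we get $w\in X^-$ with $\|w\|\le\|\vp\|\le C$ and $b_L(\vp^++w,\vp)=0$. By \eqref{eq:Xminus},
$$1=b_L(\vp,\vp)=b_L(\vp^--w,\vp)\le C|\vp|_2,$$
with $C$ independent of $\vp$. This is false for rapidly oscillating $\vp$.
\end{proof}

We have verified (I0)--(I4). Condition (H5) enters only through the following estimate.

\begin{Lem}\label{lem:bound}
If (H5) holds, then for all $v\in X^+$
$$\|v\|\le C\|\Phi'(v)\|+C\Big(\Phi(v)-\tfrac12\Phi'(v)v\Big)^{1/p'}.$$
\end{Lem}
\begin{proof}
Let $u=m(v)$ and $S:=\int\hF(u)$. By \eqref{eq:deriv}, $S=\Phi(v)-\frac12\Phi'(v)v$ and
\begin{equation}\label{eq:test1}
\Phi'(v)v=J'(u)u=\|v\|^2-\|u^-\|^2-\int\langle f(u),u\rangle .
\end{equation}
So $\|u^-\|\le\|v\|+\|\Phi'(v)\|$. Next take $\vp=T_\eta v$ in \eqref{eq:deriv}. By (H5), $|f(u)|\le\eta|u|+C_\eta\hF(u)^{1/p'}$, hence
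\begin{equation}\label{eq:test2}
\|v\|^2=\Phi'(v)v+(u^-,\vp-v)+\int\langle f(u),\vp\rangle\le\big(\|\Phi'(v)\|+C\eta\|u\|+C_\eta S^{1/p'}\big)\|v\|.
\end{equation}
It remains to fix $\eta$ small.
\end{proof}

\section{Proof of Theorems \ref{th:main}, \ref{th:ae} and \ref{th:defect}}\label{sec:proofs}

\begin{Lem}\label{lem:infinite}
Assume (V), (H1)--(H4), $1\notin\Sigma$ and (B). Then \eqref{eq} has infinitely many solutions with pairwise different intensity profiles.
\end{Lem}
\begin{proof}
Otherwise there are nontrivial solutions $u^1,\dots,u^j$ with pairwise different intensity profiles such that $\cK^*=\bigcup_y\tau_yK$, where
$$K:=\{v\in\cK^*:|m(v)|=|u^i|\text{ a.e.\ for some }i\}.$$
The translates of $K$ are pairwise disjoint, because a nonzero function in $L^2$ has no nonzero period. We show that $K$ is compact, in contradiction with Theorem \ref{th:abstract}.

Let $v_n\in K$ and $u_n=m(v_n)$, where we may assume $|u_n|=|u^1|$. By (H3), $G(u_n)\le CG(u^1)$ pointwise. So the right side of
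$$b_L(u_n,u_n)=\int\langle Vu_n+f(u_n),u_n\rangle$$
has an integrable majorant, and $(u_n)$ is bounded in $X$. Along a subsequence $v_n\weakto v\in\cK$, and $u_n\to u=m(v)$ weakly and a.e.\ by Lemma \ref{lem:split}. Thus $v\in K$. Dominated convergence gives $u_n\to u$ in $L^2$ and $b_L(u_n,u_n)\to b_L(u,u)$. Hence $u_n\to u$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $1/p'<1$, Lemma \ref{lem:bound} shows that every set $\{\Phi\le\beta,\ \|\Phi'\|\le1\}$ is bounded. So (B) holds by Lemma \ref{lem:B}, and Lemma \ref{lem:infinite} gives (b).

By Lemma \ref{lem:bound} and \eqref{eq:r0}, $c_0:=\inf_{\cK^*}\Phi>0$. A minimizing sequence in $\cK^*$ is bounded, so Lemma \ref{lem:profile} gives $c_0=\sum_{i=1}^j\Phi(b_i)$ with $b_i\in\cK^*$. Hence $j=1$, and $u_0:=m(b_1)$ is a least energy solution. The mountain pass theorem provides a sequence with $\Phi(v_n)\to c$ and $\Phi'(v_n)\to0$. The same lemmas applied to this sequence show that $c\ge c_0$.

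Assume (H6). For $u\in X_F$, $w\in X^-\cap X_F$ and $t\ge0$, expanding $Q$ gives
\begin{equation}\label{eq:nehari}
J(tu+w)\le J(u)+J'(u)\Big(\frac{t^2-1}2u+tw\Big)-\frac12\|w\|^2 .
\end{equation}
If $u\in\cN$, then $\Phi(tu^+)\le J(u)$ for all $t\ge0$, and $\Phi(tu^+)\to-\infty$ by Lemma \ref{lem:neg}. So $J(u)\ge c\ge c_0$. Since $u_0\in\cN$, we obtain $J(u_0)=\inf_\cN J=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ae}]
Let $\lambda$ vary in a component of $(0,\infty)\setminus\Sigma$, and apply Section \ref{sec:appl} to $\lambda V$ and $\lambda F$. The spaces $X^\pm$ do not depend on $\lambda$, and the norms are equivalent. The functionals
$$J_\lambda(u)=\tfrac12b_L(u,u)-\lambda\int W(u),\qquad\Phi_\lambda(v)=\max_{u^+=v}J_\lambda(u)$$
are nonincreasing in $\lambda$, and so is the mountain pass level $c(\lambda)$. Hence $c(\cdot)$ is differentiable almost everywhere. By Lemma \ref{lem:infinite} it suffices to verify (B) at a point $\lambda$ of differentiability.

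Let $C_0:=|c'(\lambda)|+1$. For small $h>0$ put $\delta:=C_0h$. There is a path $\gamma$, admissible for $\Phi_{\lambda-h}$ and hence for $\Phi_\lambda$, on which $\Phi_\lambda\le\Phi_{\lambda-h}\le c(\lambda)+\delta$. Let $v$ be a point of $\gamma$ with $\Phi_\lambda(v)\ge c(\lambda)-4\delta$, and let $u$ be the maximizer defining $\Phi_\lambda(v)$. Then
$$h\int W(u)=J_{\lambda-h}(u)-J_\lambda(u)\le\Phi_{\lambda-h}(v)-\Phi_\lambda(v)\le5C_0h .$$
So $\int W(u)$ and $b_L(u,u)=2\Phi_\lambda(v)+2\lambda\int W(u)$ are bounded independently of $h$. Therefore $\|v\|$ is bounded independently of $h$, which is (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:defect}]
Let $q(u,\vp):=\int\langle V_1u,\vp\rangle$ and $F_1:=F+\frac12\langle V_1u,u\rangle$. The function $F_1$ is convex, satisfies (H3) and (H6), and $\hF_1=\hF$. Define $m_1$, $N_1\ge N$ and $\Phi_1\le\Phi$ using $F_1$. Lemmas \ref{lem:C1}, \ref{lem:split} and inequality \eqref{eq:nehari} apply to them. Consequently $\Phi_1'$ is weak-to-weak$^*$ continuous, by the first paragraph of the proof of Lemma \ref{lem:profile}.

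By (V1), $q(T_\eta v,T_\eta v)^{1/2}\le(\kappa+C\eta)\|v\|$. Together with \eqref{eq:Nbound} this shows that $\Phi_1$ has a mountain pass level $c^1>0$. Lemma \ref{lem:bound} holds for $\Phi_1$ as well. Indeed, the analogue of \eqref{eq:test1} gives in addition $q(u,u)^{1/2}\le\|v\|+\|\Phi_1'(v)\|$. So the additional term $q(u,\vp)$ in \eqref{eq:test2} is at most $(\kappa+C\eta)(\|v\|+\|\Phi_1'(v)\|)\|v\|$, and $\kappa<1$.

As in the proof of Theorem \ref{th:main}, $c^1\le\inf_{\cN_1}J_1$. All nontrivial solutions lie in $\cN_1$, so it suffices to find one with $J_1\le c^1$. Let $u_0$ be the ground state of the periodic problem and $v_0=u_0^+$. Then
$$c^1\le\max_{t\ge0}\Phi_1(tv_0)\le\max_{t\ge0}\Phi(tv_0)=c_0.$$

\emph{Case $c^1=c_0$.} Choose $t>0$ with $\Phi_1(tv_0)=c_0$ and let $u=m_1(tv_0)$. By \eqref{eq:nehari},
$$c_0=J(u)-\tfrac12q(u,u)\le c_0-\tfrac12\|u-tu_0\|^2-\tfrac12q(u,u).$$
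Hence $u=tu_0$ and $V_1u_0=0$. So $u_0$ solves the perturbed problem, with $J_1(u_0)=c^1$.

\emph{Case $c^1<c_0$.} Take $(v_n)$ with $\Phi_1(v_n)\to c^1$ and $\Phi_1'(v_n)\to0$. It is bounded, so we may assume that $v_n\weakto v$, where $\Phi_1'(v)=0$, and that $m_1(v_n)\to m_1(v)$ a.e. Fatou's lemma gives $\Phi_1(v)=\int\hF(m_1(v))\le c^1$. It remains to exclude $v=0$.

If $z_n\weakto0$ in $X^+$, then $m(z_n)\to0$ in $L^2_{loc}$. By the first part of (H6), $|m(z_n)|^2$ is uniformly integrable. As $\{|V_1|>\delta\}$ has finite measure, we obtain
\begin{equation}\label{eq:NN}
0\le N_1(z_n)-N(z_n)\le\tfrac12q(m(z_n),m(z_n))\to0 .
\end{equation}
Suppose that $v=0$. If $(v_n)$ were vanishing, then $\|v_n\|^2\le N_1(2v_n)+o(1)\to0$ by \eqref{eq:NN} and (I3), contrary to $c^1>0$. So along a subsequence $\tau_{y_n}v_n\weakto b\ne0$, and $\liminf N(Tv_n)\ge N(Tb)$ for every $T$. By Lemma \ref{lem:neg} we can fix $T$ such that $\Phi(Tv_n)<0$ for large $n$. Then \eqref{eq:NN} and \eqref{eq:nehari} for $J_1$ yield
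$$c_0\le\max_{0\le t\le T}\Phi(tv_n)\le\max_{0\le t\le T}\Phi_1(tv_n)+o(1)\le\Phi_1(v_n)+o(1)\to c^1,$$
a contradiction.
\end{proof}

\section{Localization: proof of Theorems \ref{th:decay} and \ref{th:sharp}}\label{sec:loc}

\begin{proof}[Proof of Theorem \ref{th:decay}(a)]
Let $F_1=F+\frac12\langle V_1u,u\rangle$, $f_1=\partial_uF_1$ and $e:=|u|^2+|\curlk u|^2+\langle f_1(u),u\rangle$. Take a smooth $\chi$ with $0\le\chi\le1$, $|\nabla\chi|\le2$, $\chi=0$ for $|x|\le R$ and $\chi=1$ for $|x|\ge R+1$. Put
$$z:=\chi u,\qquad a:=\int_{R<|x|<R+1}e,\qquad P:=\int\chi^2\langle f_1(u),u\rangle .$$
The difference $Q(\chi u,\vp)-Q(u,\chi\vp)$ involves only terms containing $\nabla\chi$. So the equation gives
\begin{equation}\label{eq:comm}
\Big|Q(z,\vp)-\int\chi\langle f_1(u),\vp\rangle\Big|\le Ca^{1/2}\|\vp\|\qquad\text{for }\vp\in X_F.
\end{equation}
With $\vp=z$ we get
\begin{equation}\label{eq:d1}
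\|z^-\|^2+P\le\|z^+\|^2+Ca^{1/2}\|z\|.
\end{equation}
Now take $\vp=T_{1/8}z^+$. Then $Q(z,\vp)\ge\|z^+\|^2-\frac18\|z\|^2$, and by \eqref{eq:young}
$$\int\chi\langle f_1(u),\vp\rangle\le\tfrac18(P+a)+\tfrac18\int\chi F_1(8\vp).$$
As $R\to\infty$ we have $\|z\|\to0$, while $\|\vp\|_{H^1}\le C\|z\|$. Hence $\int F(8\vp)=o(\|z\|^2)$. By H\"older's inequality and (V1), also $\int\chi\langle V_1\vp,\vp\rangle=o(\|z\|^2)$. So for large $R$, \eqref{eq:comm} yields
\begin{equation}\label{eq:d2}
\|z^+\|^2\le\tfrac14\|z\|^2+\tfrac18(P+a)+Ca^{1/2}\|z\|.
\end{equation}
Adding twice \eqref{eq:d2} to \eqref{eq:d1} we obtain $\|z\|^2+P\le Ca$. Thus $t(R):=\int_{|x|>R}e$ satisfies $t(R+1)\le C(t(R)-t(R+1))$ for all large $R$. Hence $t(R)$ decays exponentially.
\end{proof}

The following regularity result needs neither periodicity nor a gap.

\begin{Lem}\label{lem:reg}
Let $d=2$, $k\ne0$, $\mu=1$ and $f=\Gamma(x)|u|^{p-2}u$ with $p>2$. Suppose that $V$ and $\Gamma$ are bounded, Lipschitz and uniformly positive (definite). Then every solution $u$ of \eqref{eq} lies in $H^1(\R^2)^3$, and $u$ and $\curlk u$ are bounded and uniformly H\"older continuous.
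\end{Lem}
\begin{proof}
Let $\sD:=Vu+f(x,u)$ and $v:=\Pi u$. Then $(-\Delta+k^2)v=\sD$, $\nabla_k\cdot\sD=0$ and $u-v=\nabla_k\phi$ with $\phi\in H^1(\R^2)$. The map $S(a):=(1+|a|^2)^{(p-2)/4}a$ is a bijection of $\C^3$. We use the standard fact that both $|S(a)-S(b)|^2$ and $|a-b|^2+\langle|a|^{p-2}a-|b|^{p-2}b,a-b\rangle$ are comparable to $(1+|a|+|b|)^{p-2}|a-b|^2$. Write $\delta_hu=u(\cdot+h)-u$ and $\Lambda_h=(1+|u|+|u(\cdot+h)|)^{p-2}$. Then, with some $c'>0$,
\begin{equation}\label{eq:dD}
|\delta_h\sD|\le C\Lambda_h(|\delta_hu|+|h||u|),\qquad\langle\delta_h\sD,\delta_hu\rangle\ge c'\Lambda_h|\delta_hu|^2-C|h|^2\Lambda_h|u|^2 .
\end{equation}

\emph{Step 1. $H^1$-regularity.}
Let $\Theta(h)^2:=\int\Lambda_h|\delta_hu|^2<\infty$. Testing the equation with $\delta_{-h}\delta_hu$ gives $b_L(\delta_hv,\delta_hv)=\int\langle\delta_h\sD,\delta_hu\rangle$. So $\Theta(h)\le C\|\delta_hv\|_{H^1}+C|h|$. Since $\Lambda_h^{1/2}$ is bounded in $L^\infty+L^{2p/(p-2)}$, the norm of $\delta_h\sD$ in $L^2+L^{p'}\subset H^{-1+2/p}$ is at most $C(\Theta(h)+|h|)$. The same bound then holds for $\delta_hv$ in $H^{1+2/p}$. Interpolating with $|\delta_hv|_2\le C|h|$, we get
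$$\|\delta_hv\|_{H^1}\le\eps(\Theta(h)+|h|)+C_\eps|h|\qquad\text{for every }\eps>0.$$
Hence $\Theta(h)\le C|h|$, so $u,S(u)\in H^1$. It follows that $u,S(u),\sD\in L^r$ and $v\in W^{2,r}$ for all $r\in[2,\infty)$. In particular $\nabla v$ and $\curlk u=\curlk v$ are bounded and uniformly H\"older continuous. By \eqref{eq:dD}, $\sD\in W^{1,3/2}_{loc}$ and $|\nabla\sD|\le C\Lambda(|\nabla u|+|u|)$, where $\Lambda:=(1+|u|)^{p-2}$.

\emph{Step 2. Hole filling} (cf.\ \cite{Widman}).
Fix $x_0\in\R^2$ and $0<r\le1$. Let $B_r=B(x_0,r)$, $\mathcal A=B_{2r}\setminus B_r$ and $I(r):=\int_{B_r}\Lambda|\nabla u|^2$. Take $\chi\in\mathcal C_0^\infty(B_{2r})$ with $0\le\chi\le1$, $\chi=1$ on $B_r$ and $|\nabla\chi|\le C/r$. Choose $a\in\C^3$ such that $S(a)$ is the mean of $S(u)$ over $\mathcal A$. Since $S(u)\in L^8$, we have $|a|\le Cr^{-1/4}$. For $j=1,2$ and $h=se_j$, test $\nabla_k\cdot\delta_h\sD=0$ with
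$$s^{-1}\chi^2\big(s^{-1}\delta_h\phi-a_j+v_j(x_0)\big),$$
and let $s\to0$. For the term $s^{-2}\chi^2\langle\delta_h\sD,\delta_hu\rangle$ use \eqref{eq:dD} and Fatou's lemma. In the other terms $s^{-1}\delta_h\sD$ converges weakly in $L^{3/2}_{loc}$ and the second factor converges strongly in $L^3$. As $\partial_j\phi=u_j-v_j$ and $v$ is bounded and Lipschitz, we arrive at
$$\int\chi^2\Lambda|\nabla u|^2\le C\int\chi^2\Lambda|u|^2+C\int\Lambda(|\nabla u|+|u|)\Big(\chi^2(1+|a|)+\chi|\nabla\chi|(|u-a|+r)\Big).$$
By Young's inequality,
$$I(r)\le\frac C{r^2}\int_{\mathcal A}\Lambda|u-a|^2+C\int_{B_{2r}}\Lambda(1+|u|^2+|a|^2).$$
By H\"older's inequality the last integral is at most $Cr$. Moreover $\Lambda|u-a|^2\le C|S(u)-S(a)|^2$ and $|\nabla S(u)|^2\le C\Lambda|\nabla u|^2$. Poincar\'e's inequality on $\mathcal A$ now gives $I(r)\le C(I(2r)-I(r))+Cr$. Iteration yields $I(r)\le Cr^{2\beta}$ with some $\beta>0$, uniformly in $x_0$. By Morrey's lemma, $u$ is uniformly H\"older continuous. Being in $L^2$, it is bounded.
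\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decay}(b)]
Apply Lemma \ref{lem:reg} with $V+V_1$. If $w$ is uniformly $\beta$-H\"older and bounded, then $|w(x)|^{2+2/\beta}\le C\int_{B(x,1)}|w|^2$. So by part (a), $u$ and $\curlk u$ decay exponentially pointwise. Up to constant factors, the profile of $D$ is $(V+V_1)u+f(x,u)$, and that of $B=H$ is $\curlk u$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If $V_0<k^2$, then Theorem \ref{th:main} applies. Conversely, let $u$ be a solution for some $V_0>0$, and put $\sD=V_0u+f(u)$ and $\sB=\curlk u$. By Lemma \ref{lem:reg}, $u,\sD\in H^1\cap L^\infty$. Hence $\Pi u\in H^3$ and $\sB\in H^2$. We have $\curlk\sB=\sD$ and $\nabla_k\cdot\sD=\nabla_k\cdot\sB=0$. The stress tensor
$$T_{ij}:=\Real\big(u_i\overline{\sD_j}+\sB_i\overline{\sB_j}\big)-\delta_{ij}\big(W(u)+\tfrac12|\sB|^2\big),\qquad i,j=1,2,$$
belongs to $W^{1,1}(\R^2)$, and these equations give
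$$\partial_1T_{i1}+\partial_2T_{i2}=\Real\big(\sB\times\overline{\sD}+\sD\times\overline{\sB}\big)_i=0.$$
Test with $x_i\chi(x/R)$, where $\chi$ is a cut-off, and let $R\to\infty$. We obtain $\int(T_{11}+T_{22})=0$. With $P:=\Gamma|u|_p^p$ and $I_3:=\int\Real(\sD_3\overline{u_3})$ this reads
\begin{equation}\label{eq:poh}
\big(1-\tfrac2p\big)P=I_3+|\sB_3|_2^2 .
\end{equation}
Let $u_\perp=(u_1,u_2)$ and $g:=\nabla u_3-iku_\perp$, so that $(\sB_1,\sB_2)=(g_2,-g_1)$. Testing \eqref{eq} with $u$ and with $(0,0,u_3)$ gives
$$|g|_2^2+|\sB_3|_2^2=V_0|u|_2^2+P,\qquad\int\langle g,\nabla u_3\rangle=I_3 .$$
Therefore
$$k^2|u_\perp|_2^2=|\nabla u_3-g|_2^2=|\nabla u_3|_2^2+V_0|u|_2^2+P-|\sB_3|_2^2-2I_3.$$
Eliminating $I_3$ by \eqref{eq:poh}, we find
$$(k^2-V_0)|u_\perp|_2^2=|\nabla u_3|_2^2+V_0|u_3|_2^2+|\sB_3|_2^2+\big(\tfrac4p-1\big)P .$$
If $V_0\ge k^2$ and $p\le4$, then $u_3=0$ and $\sB_3=0$. By \eqref{eq:poh}, $P=0$, so $u=0$.
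\end{proof}

\end{document}
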